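\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\D}{\Delta}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{remark}{Remark}

\title{A short construction of fractional $BV$ solutions\\
for $2\times2$ systems with a linearly degenerate field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Haspot and Junca gives global weak solutions to $2\times2$ hyperbolic systems with one genuinely nonlinear and one linearly degenerate field, when the initial Riemann invariants $(w_0,z_0)$ are small in $BV^s\times L^\infty$, $1/3\le s\le1$. It also splits $z$, along the 2-characteristics, into $z_0$ and a remainder $\eta$. We give a short proof, by a front tracking with a single rule whose approximations are exact weak solutions. One clause of the original statement is false: $\eta$ need not be Lipschitz in space with values in $L^1_{loc}$ in time. We give a counterexample, and prove that $\eta$ is Lipschitz in time with values in $L^1$ in space. All the other assertions are proved as stated.
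\end{abstract}

\tableofcontents

\section{Introduction}

We consider the Cauchy problem for two conservation laws,
\begin{equation}\label{sys}
\p_tU+\p_xF(U)=0,\qquad U(0,\cdot)=U_0,\qquad (t,x)\in\R^+\times\R,
\end{equation}
where the flux $F$ is smooth near the origin of $\R^2$. The matrix $DF$ has distinct real eigenvalues, with eigenvectors $r_1,r_2$. After a Galilean change of frame and a restriction to a smaller neighbourhood, the eigenvalues satisfy $\lambda_1<0<\lambda_2$. The first field is genuinely nonlinear and the second is linearly degenerate:
\begin{equation}\label{fields}
\nabla\lambda_1\cdot r_1\ne0,\qquad \nabla\lambda_2\cdot r_2=0.
\end{equation}

\paragraph{Examples}
The Aw--Rascle traffic model and the Keyfitz--Kranzer system are of this type, and their shock and rarefaction curves coincide. These curves are in general distinct for gas chromatography with sorption \cite{BGJ10,BGJP}, and for the triangular systems $\p_tu+\p_xf(u)=0$, $\p_tv+\p_x(\alpha(u)v)=0$ of \cite{BCGJ}. The second Riemann invariant then has no maximum principle.

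\medskip
The regularity of the data is measured as follows.

\begin{defi}[\cite{MO,BGJ14}]
For $0<s\le1$ and $u:\R\to\R$, set
\[
TV^su=\sup_{x_0<\dots<x_n}\sum_{i=1}^n|u(x_i)-u(x_{i-1})|^{1/s},\qquad |u|_{BV^s}=(TV^su)^s .
\]
The space $BV^s$ consists of the functions for which $\|u\|_{BV^s}=\|u\|_{L^\infty}+|u|_{BV^s}$ is finite. The same notation is used for finite sequences.
\end{defi}

Such functions have one-sided limits everywhere, and we take them right-continuous. For $1/3\le s\le1$ one has $|u|_{BV^{1/3}}\le|u|_{BV^s}\le TV^1u$.

Global solutions for small $BV$ data go back to Glimm \cite{Glimm}. Small $L^\infty$ data are allowed for $2\times2$ systems with two genuinely nonlinear fields \cite{GL,BCM}. When shock and rarefaction curves coincide, Bianchini \cite{Bi} treats $L^\infty$ data with linearly degenerate fields as well. In the $BV^s$ scale, scalar laws are studied in \cite{BGJ14,JR}. Glass \cite{Glass} covers a class of $2\times2$ systems that contains \eqref{fields}, but needs both components in $BV^s$ with $s\ge2/3$. Data in $BV^{1/3}\times L^\infty$ are treated in \cite{BGJP} for chromatography and in \cite{BCGJ} for triangular systems. There the equations are linear in the rough unknown, so its weak convergence suffices. The exponent $1/3$ cannot be lowered \cite{BCGJ}. For the whole class \eqref{fields}, the result is due to Haspot and Junca \cite{HJ}, and we know of no other proof.

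We keep the general plan of \cite{HJ}: front tracking with $w$ on a grid, a bound for $z$ along the 2-characteristics by the cubic estimate of Lax, and compactness in Lagrangian coordinates. The simplifications are the following.
\begin{itemize}
\item Every jump is resolved by the same rule, into one Hugoniot jump and one contact discontinuity. Types of interaction need not be listed, speeds need not be perturbed, and there is no consistency error. No sign condition on the curvature of the shock curves is used.
\item The 1-fronts stick together when they meet. So the values of $w$ along a horizontal line or a 2-characteristic form a subsequence of the initial ones. This one fact replaces the study of optimal subdivisions and the deformation of curves in \cite{HJ}.
\end{itemize}
The compactness of $z$ needs a different argument, because the Lipschitz estimate used for it in \cite{HJ} does not hold (Remark \ref{rem:false}). We show that rarefaction fronts spread, so that $w$ is locally $BV$ at positive times, and then count pairs of fronts.

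Several ingredients are classical. Small non-admissible shocks are a standard substitute for rarefactions \cite[Chapter 14]{Da}. The subsequence property is the reason why $TV^s$ decreases for scalar laws \cite{BGJ14,JR}. The spreading of rarefactions is the mechanism of Oleinik's inequality, used for systems in \cite{GL,BC,Bi}. The count of pairs is Glimm's \cite{Glimm}. The cubic estimate \eqref{jac} below appears for triangular systems in \cite{BCGJ}.

\section{Statement of the results}

Let $(w,z)$ be Riemann invariants, that is, smooth coordinates vanishing at $U=0$ with $\nabla w\cdot r_2=\nabla z\cdot r_1=0$. States are written $U=(w,z)$. By \eqref{fields}, $\lambda_2$ depends on $w$ only, and we may assume $\p_w\lambda_1>0$. The positive constants $c,C$ depend only on the system, and $C_L$ also on $L$. They may change from line to line.

\begin{theorem}[Existence in $BV^s\times L^\infty$]\label{thm}
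There is $\e_0>0$ with the following property. Let $1/3\le s\le1$, assume
\[
\|w_0\|_{BV^s}+\|z_0\|_{L^\infty}\le\e_0,
\]
and put $V=TV^{1/3}w_0$. Then \eqref{sys} has a global weak solution such that, for all $t\ge0$,
\begin{equation}\label{bounds}
\|w(t)\|_{BV^s}\le\|w_0\|_{BV^s},\qquad \|z(t)\|_{L^\infty}\le\|z_0\|_{L^\infty}+CV.
\end{equation}
There is a bi-Lipschitz change of variables $(t,y)\mapsto(t,\gamma(t,y))$ of $\R^+\times\R$ such that, for every $y$ and almost every $t$,
\begin{equation}\label{ode}
\p_t\gamma(t,y)=\lambda_2\big(w(t,\gamma(t,y))\big),\qquad\gamma(0,y)=y.
\end{equation}
In these Lagrangian coordinates,
\begin{equation}\label{dec}
z(t,\gamma(t,y))=z_0(y)+\eta(t,y),\qquad
\eta\in L^\infty_y\big(\R,BV_t(\R^+)\big)\cap Lip_t\big(\R^+,L^1_y(\R)\big).
\end{equation}
Moreover, for $L\ge1$, $0\le t\le L$ and $0<\xi\le1$,
\begin{equation}\label{modulus}
\|\eta(t,\cdot+\xi)-\eta(t,\cdot)\|_{L^1(-L,L)}\le C\|z_0(\cdot+\xi)-z_0\|_{L^1(-L,L)}+C_L\,\xi^{1/3}.
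\end{equation}
\end{theorem}

\begin{remark}\label{rem:false}
This contains every assertion of \cite[Theorem 1]{HJ} except one, namely $\eta\in Lip_y(\R,L^1_{loc,t})$. That assertion is false. In \cite[Lemma 2]{HJ} it is deduced from the $BV_t$ bound and a finite speed of propagation. But in Lagrangian coordinates the contact discontinuities are lines $y=\mathrm{const}$, and the $BV_t$ bound does not see them. In Section \ref{sec:counter} we give arbitrarily small data for which no weak solution with bi-Lipschitz Lagrangian coordinates, entropic or not, satisfies it. The Lipschitz bound in \eqref{dec} and the estimate \eqref{modulus} take its place.
\end{remark}

\begin{remark}
The proof also gives the Oleinik inequality $w(t,x')-w(t,x)\le C(x'-x)/t$ for $x<x'$, although $z_0$ is only bounded.
\end{remark}

Section \ref{sec:tv} collects three facts on $TV^s$. The scheme is defined in Section \ref{sec:wft}, and Theorem \ref{thm} is proved in Section \ref{sec:proof}. The only result on conservation laws used in that proof is Lax's local description of the Hugoniot curve. Section \ref{sec:counter} is not needed for it.

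\section{Elementary properties of $TV^s$}\label{sec:tv}

\begin{lemma}\label{lem:tv}
\begin{enumerate}
\item[(i)] The $TV^s$ variation of a finite sequence does not change if one inserts, between two consecutive terms $a$ and $d$, a number $b$ lying between $a$ and $d$.
\item[(ii)] For $\ell>0$, $\displaystyle\int_\R\sup_{x'\in[x,x+\ell]}|u(x')-u(x)|^{1/s}\,dx\le\ell\,TV^su$.
\item[(iii)] If $u_\nu\to u$ in $L^1_{loc}$ and $\liminf TV^su_\nu=M<\infty$, then $u$ has a right-continuous representative with $TV^su\le M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Each sum in the definition is convex in $b$. It is therefore largest for $b=a$ or $b=d$, and repeating a term changes nothing.

(ii) For each $x\in[0,\ell]$, the values of the integrand at the points $x+j\ell$, $j\in\Z$, add up to at most $TV^su$.

(iii) A subsequence realizing $M$ converges on a set $E$ of full measure. The sums formed with points of $E$ are at most $M$. Hence $u|_E$ has right limits everywhere, and these define the representative.
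\end{proof}

\section{Front tracking with a single rule}\label{sec:wft}

\subsection{The Lax curves in Riemann coordinates}

We work in a small square $Q=[-r,r]^2$ of the $(w,z)$ plane. The vector $F(U)-\lambda_2(w)U$ does not depend on $z$. So two states with the same $w$ satisfy the Rankine--Hugoniot condition with speed $\lambda_2(w)$. They form a \emph{contact}.

For the first family we use the following facts, due to Lax \cite{Lax}; see \cite[Section 8.2]{Da}. The 1-Hugoniot curve through $U=(a,z)$ can be parametrized by its $w$ coordinate $b$, on both sides of $a$. Its point $(b,S_{ab}(z))$ and the Rankine--Hugoniot speed $\sigma(U,b)$ are smooth in $(a,b,z)$, and
\begin{equation}\label{lax}
\begin{aligned}
S_{ab}(z)&=z+(b-a)^3D(a,b,z)\quad\text{with $D$ smooth},\\
\sigma(U,b)&=\lambda_1\big(\tfrac{a+b}2,z\big)+O\big((b-a)^2\big).
\end{aligned}
\end{equation}
The Rankine--Hugoniot condition is symmetric in the two states. Hence a jump of the first family between $U$ and a state where $w=b$ has speed $\sigma(U,b)$, \emph{on whichever side $U$ lies}. For $r$ small,
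\begin{equation}\label{speeds}
-\Lambda\le\sigma\le-c,\qquad c\le\lambda_2\le\Lambda,\qquad\p_b\sigma\ge c,
\end{equation}
with a fixed constant $\Lambda$.

\subsection{Approximate data and Riemann solver}

Let $\nu$ be a large integer and $h=\nu^{-3}$. Cut $\R$ at the $N=2\nu^2+1$ points $j/\nu$, $|j|\le\nu^2$, and note that $Nh\to0$. Let $z_0^\nu$ be the mean of $z_0$ on each bounded piece, and $0$ on the other two. On each piece, take a value of $w_0$ and round it towards $0$ to a multiple of $h$. Then replace each upward jump, located at $x$ say, by a staircase with steps of height $h$ inside $[x,x+h]$. This defines $w_0^\nu$.

Clearly $(w_0^\nu,z_0^\nu)\to(w_0,z_0)$ in $L^1_{loc}$, and the sup norms have not increased. The rounding error has total variation at most $2Nh$. By Lemma \ref{lem:tv}(i),
\begin{equation}\label{data}
|w_0^\nu|_{BV^s}\le|w_0|_{BV^s}+2Nh,\qquad V_\nu:=TV^{1/3}w_0^\nu\le(V^{1/3}+2Nh)^3\le8\e_0^3 .
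\end{equation}
The cut points and the steps of the staircases are called \emph{nodes}.

\medskip\noindent\textbf{The rule.}
\emph{At each node, and later at each point where fronts meet, let $U_-=(a,z_-)$ and $U_+=(b,z_+)$ be the states on the left and on the right. Issue a 1-front from $U_-$ to $(b,S_{ab}(z_-))$ with speed $\sigma(U_-,b)$, and a contact from this state to $U_+$ with speed $\lambda_2(b)$.}
\medskip

Fronts with no jump are kept. The \emph{strength} of the 1-front is $\D=b-a\in h\Z$. We call it a \emph{shock} if $\D\le0$, and a \emph{rarefaction front} if $\D=h$. All fronts satisfy the Rankine--Hugoniot condition. So the rule produces an exact weak solution $U^\nu=(w^\nu,z^\nu)$, for as long as the states stay in $Q$. We shall see after Lemma \ref{lem:flow} that they always do.

\subsection{Interactions}

The speeds of the fronts arriving at a point decrease strictly from left to right, and neighbouring contacts are parallel. So these fronts are at most one contact, followed by $m\ge1$ 1-fronts. The outgoing strength is the sum of the $m$ incoming ones. We speak of a \emph{merger} if $m\ge2$.

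Each merger lowers the number of 1-fronts, and new contacts arise only at mergers. Any other interaction is the crossing of a 1-front by a contact, which then has one 1-front fewer on its right. Hence there are finitely many interactions.

\begin{lemma}\label{lem:merge}
Every 1-front is a shock or a rarefaction front. A merger produces a shock, and there are at most $N$ shocks at any time.
\end{lemma}

\begin{proof}
The claims hold at $t=0$, and crossings do not affect strengths. At a merger, take two consecutive incoming 1-fronts. Let $U$ be the state between them, and let $a$ and $b$ be the values of $w$ on their left and right. Then $\sigma(U,a)>\sigma(U,b)$, so $b<a$ by \eqref{speeds}. Thus their strengths add up to at most $-h$, and one of them is a shock. Grouping the incoming 1-fronts in pairs leaves at most one over, of strength at most $h$. So the total strength is at most $0$.
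\end{proof}

\section{Existence in $BV^s\times L^\infty$ for $s\ge1/3$}\label{sec:proof}

Inside the proofs of the lemmas we drop the index $\nu$.

\subsubsection*{Bounds for $w^\nu$}

Let $a_0,\dots,a_n$ be the successive values of $w_0^\nu$ between the nodes. Follow the 1-front issued from each node through all its interactions. This gives curves $X_1\le\dots\le X_n$ that move to the left and stay together once they have met. With $X_0=-\infty$ and $X_{n+1}=+\infty$,
\begin{equation}\label{cells}
w^\nu(t,x)=a_k\qquad\text{in the \emph{cell} }X_k(t)<x<X_{k+1}(t).
\end{equation}
Since $\lambda_2>0$, exactly one polygonal line with speed $\lambda_2(w^\nu)$ passes through each point. We write these \emph{characteristics} as $x=\gamma^\nu(t,y)$, with $\gamma^\nu(0,y)=y$. The map $\gamma^\nu(t,\cdot)$ is an increasing, piecewise affine bijection of $\R$.

Horizontal lines and characteristics meet the cells in increasing order of $k$. \emph{The values of $w^\nu$ along them therefore form a subsequence of $(a_0,\dots,a_n)$.} Consequently
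\begin{equation}\label{cubic}
\|w^\nu(t)\|_{BV^s}\le\|w_0^\nu\|_{BV^s},\qquad\sum|\D|^3\le V_\nu,
\end{equation}
where the sum runs over the 1-fronts crossed by any one horizontal line or characteristic.

Let $\delta,\xi\ge0$. By \eqref{cells} and \eqref{speeds}, $w^\nu(t+\delta,x+\xi)$ is one of the values of $w^\nu(t,\cdot)$ on $[x,x+\xi+\Lambda\delta]$. Lemma \ref{lem:tv}(ii) gives
\begin{equation}\label{wmod}
\int_\R|w^\nu(t+\delta,x+\xi)-w^\nu(t,x)|^3\,dx\le(\xi+\Lambda\delta)V_\nu .
\end{equation}

\subsubsection*{Bounds for $z^\nu$ and for the characteristics}

Put $Z^\nu(t,y)=z^\nu(t,\gamma^\nu(t,y))$. Call $y$ \emph{regular} if its characteristic avoids the nodes and the interaction points. All but finitely many $y$ are regular. Each contact is a piece of characteristic starting at such a point, so a regular characteristic meets no contact. Along it, the state changes only across 1-fronts, from $(a,z)$ to $(b,S_{ab}(z))$.

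\begin{lemma}\label{lem:flow}
For regular $y$, the total variation of $Z^\nu(\cdot,y)$ is at most $CV_\nu$, and $C^{-1}\le\p_y\gamma^\nu\le C$. Moreover,
\begin{equation}\label{liptime}
\|Z^\nu(t)-Z^\nu(t')\|_{L^1(\R)}\le CV_\nu|t-t'|.
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from \eqref{lax} and \eqref{cubic}.

The function $J=\p_y\gamma$ equals $1$ at $t=0$, and is constant along the characteristic between crossings. Suppose it crosses a front of speed $\sigma$, from $(a,z)$ to $(b,z')$. Two nearby characteristics at horizontal distance $d$ reach the front with a time lag $d/(\lambda_2(a)-\sigma)$. So $J$ is multiplied by $(\lambda_2(b)-\sigma)/(\lambda_2(a)-\sigma)$. Define the bounded function
\[
R(w,z)=\int_0^w\frac{\lambda_2'(u)\,du}{\lambda_2(u)-\lambda_1(u,z)} .
\]
The jump of $\log J$ is
\begin{equation}\label{jac}
\int_a^b\frac{\lambda_2'(u)\,du}{\lambda_2(u)-\sigma}=R(b,z')-R(a,z)+O(|b-a|^3).
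\end{equation}
Indeed, by \eqref{lax} the two integrands differ by $O((b-a)^2)$ at $u=(a+b)/2$, so the midpoint rule applies, and $z'-z=O(|b-a|^3)$. By \eqref{cubic}, $\log J-R(w,z)$ varies by at most $CV_\nu$ along the characteristic. This bounds $J$ from above and below.

During a time $dt$, a 1-front is crossed by a set of labels $y$ of length $(\lambda_2-\sigma)\,dt/J\le C\,dt$. For each of them $Z$ changes by $O(|\D|^3)$. Summing over the fronts with \eqref{cubic} gives \eqref{liptime}.
\end{proof}

Thus, up to any interaction time, $|w^\nu|\le\e_0$ and $|z^\nu|\le\e_0+C\e_0^3$. By \eqref{lax}, the state created by the rule satisfies the same bounds with a larger $C$. For $\e_0$ small it lies in $Q$, and the lemma applies up to the next interaction. So $U^\nu$ is defined for all time.

\subsubsection*{Spreading of the rarefaction fronts}

\begin{lemma}\label{lem:oleinik}
At time $\tau>0$, the rarefaction fronts in an interval of length $\ell$ have total strength at most $C\ell/\tau+(N+1)h$.
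\end{lemma}

\begin{proof}
The shocks split the rarefaction fronts into at most $N+1$ runs. It suffices to show that two neighbours in a run are at distance at least $ch\tau$. By Lemma \ref{lem:merge}, neither has taken part in a merger. So they are curves $X_k<X_{k+1}$ on the whole of $[0,\tau]$.

Put $\lambda=\lambda_2(a_k)$. The characteristic leaving $X_k$ at time $t$ reaches $X_{k+1}$ at the time $\theta(t)$ given by $X_{k+1}(\theta)-X_k(t)=\lambda(\theta-t)$. Except for finitely many $t$, it carries a single state $U$ from one front to the other. As long as $\theta\le\tau$, we get from \eqref{speeds}
\[
\theta'(t)=\frac{\lambda-\sigma(U,a_k-h)}{\lambda-\sigma(U,a_k+h)}\ge1+ch,\qquad\text{hence}\quad\theta(t)\ge(1+ch)t .
\]
Follow the characteristic through $(\tau,X_{k+1}(\tau))$ backwards until it meets $X_k$ or the initial line, at a time $t\ge0$. In both cases $\tau\ge(1+ch)t$ and $X_{k+1}(\tau)\ge X_k(t)$. Therefore
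\[
X_{k+1}(\tau)-X_k(\tau)\ge X_k(t)-X_k(\tau)\ge c(\tau-t)\ge ch\tau.\qedhere
\]
\end{proof}

\subsubsection*{Compactness of $Z^\nu$}

\begin{lemma}\label{lem:trans}
For $L\ge1$, $0\le t\le L$ and $0<\xi\le1$,
\[
\|Z^\nu(t,\cdot+\xi)-Z^\nu(t,\cdot)\|_{L^1(-L,L)}\le C\|z_0^\nu(\cdot+\xi)-z_0^\nu\|_{L^1(-L,L)}+C_L\,\xi^{1/3}.
\]
\end{lemma}

\begin{proof}
Let $\omega(t)$ be the left-hand side, and $\tau=\xi^{1/3}$. For $t\le\tau$, \eqref{liptime} gives $\omega(t)\le\omega(0)+C\tau$. It is therefore enough to prove that
\begin{equation}\label{goal}
\omega(t)\le C\omega(\tau)+C_L\,\xi\,\tau^{-2}\qquad\text{for }0<\tau\le1,\ \tau<t\le L .
\end{equation}
As $\omega$ is continuous, we may assume that no interaction occurs at time $\tau$ or $t$.

Multiply $D$ in \eqref{lax} by a smooth cutoff in $z$ equal to $1$ on $[-r,r]$, so that $S_{ab}$ acts on all of $\R$. For a subsequence $A=(b_0,\dots,b_m)$ of $(a_0,\dots,a_n)$, put
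\[
S_A=S_{b_{m-1}b_m}\circ\dots\circ S_{b_0b_1}.
\]
Its Lipschitz constant is at most $\prod(1+C|b_i-b_{i-1}|^3)\le e^{CV_\nu}\le C$. We also have
\[
\|S_{ab}-\mathrm{id}\|_\infty\le C|b-a|^3,\qquad\|S_{bd}\circ S_{ab}-S_{ad}\|_\infty\le C|b-a|\,|d-b|,
\]
the second because the difference is smooth and vanishes when $a=b$ or $b=d$. So removing an end term of $A$ changes $S_A$, in sup norm, by at most $C$ times the cube of the adjacent jump. Removing an interior term changes it by at most $C$ times the product of the two adjacent jumps.

For regular $y$, let $A(y)$ list the values of $w$ in the cells that the characteristic visits between times $\tau$ and $t$. Then
\begin{equation}\label{repr}
Z(t,y)=S_{A(y)}\big(Z(\tau,y)\big).
\end{equation}
As $y$ runs through $[-L,L+1]$, the list changes finitely many times, in two ways.
\begin{itemize}
\item The characteristic passes a 1-front at time $\tau$ or at time $t$. An end term appears or disappears. By \eqref{cubic}, all these changes together cost at most $CV_\nu$.
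\item The characteristic passes a merger of fronts of strengths $\D_1,\dots,\D_m$. On one side it crosses these $m$ fronts, and on the other only the outgoing one. Removing the $m-1$ interior terms from left to right costs at most $C\sum_{i<j}|\D_i||\D_j|$.
\end{itemize}
Each $\D_i$ is the sum of the strengths of the fronts at time $\tau$ from which it descends. By \eqref{speeds}, these lie in $I=[-L,L+1+2\Lambda L]$. Two given fronts are united only once. So the mergers cost at most $CM^2$ in all, where $M=\sum|\D|$ is taken over the 1-fronts in $I$ at time $\tau$. Since $|\sum\D|\le2\e_0$, Lemma \ref{lem:oleinik} gives $M\le C_L/\tau$.

The jumps of $y\mapsto S_{A(y)}$ thus add up to at most $C_L\tau^{-2}$, and
\[
\int_{-L}^L\|S_{A(y+\xi)}-S_{A(y)}\|_\infty\,dy\le C_L\,\xi\,\tau^{-2}.
\]
With \eqref{repr} and the Lipschitz bound for $S_A$, this proves \eqref{goal}.
\end{proof}

\subsubsection*{Passage to the limit and decomposition of $z$}

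Since $z_0^\nu$ converges in $L^1_{loc}$, the bound of Lemma \ref{lem:trans} tends to $0$ with $\xi$, uniformly in $\nu$. We also have \eqref{wmod} and Lemma \ref{lem:flow}. By the theorems of Kolmogorov--Riesz and Ascoli, along a subsequence,
\[
w^\nu\to w,\quad Z^\nu\to Z\quad\text{in }C([0,L],L^1(-L,L))\text{ for all }L,
\]
and $\gamma^\nu\to\gamma$ locally uniformly. We have $|\p_t\gamma|\le\Lambda$ and $C^{-1}\le\p_y\gamma\le C$, so $(t,y)\mapsto(t,\gamma(t,y))$ is bi-Lipschitz. Define $z$ by $z(t,\gamma(t,y))=Z(t,y)$, and set $\eta=Z-z_0$.

We use a simple fact, as in \cite[Lemma 3]{HJ}. If $f_\nu\to f$ in $L^1_{loc}(\R)$, and $g_\nu\to g$ locally uniformly with $C^{-1}\le g_\nu'\le C$, then $f_\nu\circ g_\nu\to f\circ g$ in $L^1_{loc}$. This is clear when $f_\nu=f$ is continuous. The general case follows by density, since composition with $g_\nu$ or $g$ multiplies $L^1$ norms by at most $C$.

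Applied to the inverses of $\gamma^\nu(t,\cdot)$, this gives $z^\nu(t)\to z(t)$ in $L^1_{loc}$ for each $t$. So $U^\nu\to U$ boundedly and in $L^1_{loc}$. Each $U^\nu$ is a weak solution, hence so is $U$, with datum $U_0$.

The bounds \eqref{bounds} follow from \eqref{data}, \eqref{cubic}, Lemma \ref{lem:flow} and Lemma \ref{lem:tv}(iii). Along a further subsequence, $Z^\nu(\cdot,y)\to Z(\cdot,y)$ in $L^1_{loc}$ for almost every $y$. So $\eta(\cdot,y)$ has total variation at most $CV$. Together with \eqref{liptime} and $\eta(0,\cdot)=0$, this proves \eqref{dec}. Lemma \ref{lem:trans} gives \eqref{modulus}, and Lemma \ref{lem:oleinik} gives the Oleinik inequality.

Finally, the same fact applied to $\gamma^\nu(t',\cdot)$ lets us pass to the limit in the equation of the characteristics. For each $t$ and almost every $y$,
\[
\gamma(t,y)=y+\int_0^t\lambda_2\big(w(t',\gamma(t',y))\big)\,dt' .
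\]
Both sides are right-continuous in $y$, because $w(t',\cdot)$ is right-continuous and $\gamma(t',\cdot)$ is continuous and increasing. So the identity holds for every $y$, which is \eqref{ode}. Theorem \ref{thm} is proved.\qed

\section{Failure of Lipschitz regularity in space}\label{sec:counter}

Let $\rho(u)=1+u^2$, $q(u)=1-u^2+\frac23u^3$ and $\alpha=q/\rho$. Consider
\begin{equation}\label{ex}
\p_tu+\p_x\big(\tfrac12u^2-u\big)=0,\qquad\p_tv+\p_x(\alpha(u)v)=0 .
\end{equation}
Near the origin, this system satisfies our hypotheses with $\lambda_1=u-1$ and $\lambda_2=\alpha(u)$. The pair $(\rho,q)$ is an entropy pair for the first equation. So $w=u$ and $z=v/\rho(u)$ are Riemann invariants, and the second equation reads
\begin{equation}\label{ex2}
\p_t\big(z\rho(u)\big)+\p_x\big(zq(u)\big)=0 .
\end{equation}

Take $w_0=-\delta\,\mathrm{sgn}\,x$ with $\delta>0$ small. The entropy solution $u$ is a shock of speed $-1$. Since $\rho+q=2+\frac23u^3$, crossing the shock multiplies $z$ by $(3+\delta^3)/(3-\delta^3)$. Hence
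\[
\eta(t,y)=\frac{2\delta^3}{3-\delta^3}\,z_0(y)\quad\text{if }-(1+\alpha(\delta))t<y<0,\qquad\eta(t,y)=0\quad\text{otherwise}.
\]
Thus $\eta$ is as rough in $y$ as $z_0$. Even for a nonzero constant $z_0$, the map $y\mapsto\eta(\cdot,y)\in L^1_{loc}$ jumps at $y=0$.

Choosing another weak solution does not repair this. Enumerate the nonzero rationals as $r_1,r_2,\dots$, and let $O$ be the union of the open intervals with centre $r_j$ and radius $2^{-j}\min(r_j^2,1)$. The set $O$ is open and dense, and $|O\cap[-\e,\e]|\le8\e^2$ for all $\e>0$.

\begin{prop}\label{prop}
Let $w_0=-\delta\,\mathrm{sgn}\,x$ and $z_0=\delta\,\mathbf 1_{\R\setminus O}$. Let $(u,v)$ be a bounded weak solution of \eqref{ex} with these data, with $u\in L^\infty(\R^+,BV^s)$ for some $s\in(0,1]$. Suppose that $\gamma$ satisfies \eqref{ode} and that $\phi(t,y)=(t,\gamma(t,y))$ is bi-Lipschitz. Then $\eta=z\circ\phi-z_0$ has no representative that is continuous in $y$ with values in $L^1_{loc}(\R^+)$.
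\end{prop}

Some condition on $\phi$ is needed for $z\circ\phi$ to make sense when $z\in L^\infty$. The bi-Lipschitz property is the one asserted in \cite[Lemma 4]{HJ} and proved above.

\begin{proof}
Suppose there is such a representative. Let $P$ be a Lipschitz function with $\p_xP=v$ and $\p_tP=-\alpha(u)v$. Then $\p_t(P\circ\phi)=0$. Differentiating in $y$ gives $(v\circ\phi)\,\p_y\gamma=v_0$ almost everywhere. So $\eta(\cdot,y)=0$ for almost every $y\in O$, and by continuity $\eta=0$. Hence $z=\delta$ almost everywhere outside $\phi(\R^+\times O)$, a set of density zero at the origin.

Rescale by $(u_\e,z_\e)(t,x)=(u,z)(\e t,\e x)$ and let $\e\to0$. Then $z_\e\to\delta$ in $L^1_{loc}$, and so do its initial values. By Lemma \ref{lem:tv}(ii), the first equation and the Aubin--Lions lemma, a subsequence of $u_\e$ converges in $L^1_{loc}$. The limit $\bar u$ solves the first equation of \eqref{ex} with datum $w_0$. By \eqref{ex2} it also solves
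\begin{equation}\label{noentropy}
\p_t\rho(\bar u)+\p_xq(\bar u)=0
\end{equation}
with datum $\rho(w_0)$. Both $\bar u$ and $\bar u^2$ attain their initial values weakly, so $\bar u$ attains $w_0$ strongly.

A bounded weak solution of Burgers' equation that satisfies the entropy inequality for one uniformly convex entropy is a Kruzhkov solution \cite{Pa,DOW}. By uniqueness \cite{Kr}, $\bar u$ is the shock of speed $-1$. But $\rho+q$ jumps by $-\frac43\delta^3\ne0$ across this shock, which contradicts \eqref{noentropy}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bi} S. Bianchini, Stability of $L^\infty$ solutions for hyperbolic systems with coinciding shocks and rarefactions, \emph{SIAM J. Math. Anal.} 33 (2001); arXiv:math/0006094.

\bibitem{BCM} S. Bianchini, R. M. Colombo, F. Monti, $2\times2$ systems of conservation laws with $L^\infty$ data, \emph{J. Differential Equations} 249 (2010).

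\bibitem{BCGJ} C. Bourdarias, A. P. Choudhury, B. Guelmame, S. Junca, Entropy solutions in $BV^s$ for a class of triangular systems involving a transport equation, \emph{SIAM J. Math. Anal.} 54 (2022); arXiv:2402.16820.

\bibitem{BGJ10} C. Bourdarias, M. Gisclon, S. Junca, Strong stability with respect to weak limits for a hyperbolic system arising from gas chromatography, \emph{Methods Appl. Anal.} 17 (2010).

\bibitem{BGJ14} C. Bourdarias, M. Gisclon, S. Junca, Fractional $BV$ spaces and applications to scalar conservation laws, \emph{J. Hyperbolic Differ. Equ.} 11 (2014); arXiv:1302.1650.

\bibitem{BGJP} C. Bourdarias, M. Gisclon, S. Junca, Y.-J. Peng, Eulerian and Lagrangian formulations in $BV^s$ for gas-solid chromatography, \emph{Commun. Math. Sci.} 14 (2016).

\bibitem{BC} A. Bressan, R. M. Colombo, Decay of positive waves in nonlinear systems of conservation laws, \emph{Ann. Scuola Norm. Sup. Pisa} 26 (1998).

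\bibitem{Da} C. M. Dafermos, \emph{Hyperbolic Conservation Laws in Continuum Physics}, 4th edition, Springer, 2016.

\bibitem{DOW} C. De Lellis, F. Otto, M. Westdickenberg, Minimal entropy conditions for Burgers equation, \emph{Quart. Appl. Math.} 62 (2004), 687--700.

\bibitem{Glass} O. Glass, $2\times2$ hyperbolic systems of conservation laws in classes of functions of bounded $p$-variation, arXiv:2405.02123 (2024).

\bibitem{Glimm} J. Glimm, Solutions in the large for nonlinear hyperbolic systems of equations, \emph{Comm. Pure Appl. Math.} 18 (1965).

\bibitem{GL} J. Glimm, P. D. Lax, Decay of solutions of systems of nonlinear hyperbolic conservation laws, \emph{Mem. Amer. Math. Soc.} 101 (1970).

\bibitem{HJ} B. Haspot, S. Junca, Fractional $BV$ solutions for $2\times2$ systems of conservation laws with a linearly degenerate field, arXiv:2004.02471 (2020). All references are to this version.

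\bibitem{JR} H. K. Jenssen, J. Ridder, On $\phi$-variation for 1-d scalar conservation laws, \emph{J. Hyperbolic Differ. Equ.} 17 (2020).

\bibitem{Kr} S. N. Kruzhkov, First order quasilinear equations in several independent variables, \emph{Math. USSR Sb.} 10 (1970), 217--243.

\bibitem{Lax} P. D. Lax, Hyperbolic systems of conservation laws II, \emph{Comm. Pure Appl. Math.} 10 (1957).

\bibitem{MO} J. Musielak, W. Orlicz, On generalized variations (I), \emph{Studia Math.} 18 (1959).

\bibitem{Pa} E. Yu. Panov, Uniqueness of the solution of the Cauchy problem for a first order quasilinear equation with one admissible strictly convex entropy, \emph{Math. Notes} 55 (1994).

\end{thebibliography}

\end{document}
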